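\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\code}{\mathtt{code}}
\newcommand{\neglex}{\mathtt{neglex}}
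\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\pd}{\operatorname{pd}}

\begin{document}

\title{Line configurations and chordal Stirling partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a simplicial complex on $\{1,\dots,n\}$ whose faces have at most $k$ elements, and let $X_{\Delta,k}$ be the variety of $n$-tuples of lines which span $\CC^k$ and are linearly independent along every face. Rhoades and Wilson presented the cohomology of $X_{\Delta,k}$ when $\Delta$ is one simplex together with isolated vertices, and work of Rhoades covers disjoint unions of simplices. We find the exact range of their theorem: for each $k<n$, the presentation holds if and only if $\Delta$ is the clique complex of a chordal graph. In this case we give an affine paving and a standard monomial basis. In every other case $X_{\Delta,k}$ has cohomology in odd degree. We also impose arbitrary lower bounds on the dimensions spanned by the members of a family of sets, and show that the presentation holds for all such bounds if and only if the family is totally balanced.
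\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Let $\Delta$ be a simplicial complex with vertex set $[n]:=\{1,\dots,n\}$. We call a set partition of $[n]$ {\em $\Delta$-Stirling} if no block contains two vertices of a common face, and write $\OP_{\Delta,k}$ for the set of ordered $\Delta$-Stirling partitions with $k$ blocks. Recording the block of each letter identifies $\OP_{\Delta,k}$ with the set $\WWW_{\Delta,k}$ of words $w\in[k]^n$ which use all $k$ letters and properly color the graph of $\Delta$. We always assume that $k\leq n$ and that faces have at most $k$ elements.

For instance, if $\Delta$ is the path with edges $12,23,34$, then $(3\mid 24\mid 1)$ lies in $\OP_{\Delta,3}$ and has word $3212$, while $(34\mid 2\mid 1)$ is not $\Delta$-Stirling. If $\Delta$ is a simplex on $[r]$ together with $n-r$ isolated vertices, we obtain the ordered $r$-Stirling partitions.

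Haglund, Rhoades, and Shimozono \cite{HRS} attached a graded ring $R_{n,k}$ to ordered set partitions, and Pawlowski and Rhoades \cite{PR} realized it as the cohomology of the variety of spanning line configurations. Rhoades and Wilson \cite{RW} extended both constructions to $r$-Stirling partitions. Their ring and their variety make sense for any $\Delta$. Write $\xx_n=(x_1,\dots,x_n)$ and $\xx_A=(x_i : i\in A)$ for $A\subseteq[n]$, and let $e_d$, $h_d$, and $s_\nu$ be the elementary, complete homogeneous, and Schur polynomials.

\begin{defn}
\label{ring-definition}
Let $J_{\Delta,k}\subseteq\ZZ[\xx_n]$ be the ideal
\begin{equation}
J_{\Delta,k}:=\left\langle
\begin{array}{c}
h_{k-|F|+1}(\xx_F)\ \text{ for }\varnothing\neq F\in\Delta,\\
e_n(\xx_n),e_{n-1}(\xx_n),\dots,e_{n-k+1}(\xx_n)
\end{array}\right\rangle,
\end{equation}
and set $S_{\Delta,k}:=\ZZ[\xx_n]/J_{\Delta,k}$ and $R_{\Delta,k}:=\QQ\otimes S_{\Delta,k}$.
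\end{defn}

Let $\bP_n:=(\PP^{k-1})^n$ be the space of tuples $(\ell_1,\dots,\ell_n)$ of lines through the origin in $\CC^k$, and put $\ell_A:=\sum_{i\in A}\ell_i$.

\begin{defn}
\label{variety-definition}
Let $X_{\Delta,k}\subseteq\bP_n$ be the open set on which $\ell_{[n]}=\CC^k$ and $\dim\ell_F=|F|$ for all $F\in\Delta$.
\end{defn}

The main theorem of \cite{RW} says that $H^\bullet(X_{\Delta,k})=S_{\Delta,k}$ in the $r$-Stirling case. The strongest extension known to us is due to Rhoades \cite{R} and corresponds to a disjoint union of simplices. In that case $X_{\Delta,k}$ is homotopy equivalent to a flag bundle over his variety of spanning subspace configurations, whose cohomology he presents as a ring of invariants in $S_{\Delta,k}$.

We allow the faces to overlap. Call $\Delta$ {\em chordal} if it is the clique complex of a graph with no induced cycle of length at least four. Our main result, Theorem~\ref{classification}, says that for every $k<n$
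\begin{equation}
H^\bullet(X_{\Delta,k})=S_{\Delta,k}\quad\Longleftrightarrow\quad\text{$\Delta$ is chordal.}
\end{equation}
When $\Delta$ is not chordal, $X_{\Delta,k}$ has rational cohomology in odd degree. It then has no affine paving, and no quotient of $\ZZ[\xx_n]$ presents its cohomology. The value $k=n$ has to be excluded, because $X_{\Delta,n}$ does not depend on $\Delta$.

Independence and spanning are the two extreme lower bounds on $\dim\ell_A$. We treat the intermediate bounds as well. For a word $w$, put $w(A):=\{w_i : i\in A\}$.

\begin{defn}
\label{system-definition}
Fix $n,k\geq1$. A {\em rank system} $\rho$ is a set of pairs $(A,r)$ with $A\subseteq[n]$ and $1\leq r\leq\min(|A|,k)$. Define
\begin{align*}
X_\rho&:=\{(\ell_1,\dots,\ell_n)\in\bP_n : \dim\ell_A\geq r\text{ for all }(A,r)\in\rho\},\\
\WWW_\rho&:=\{w\in[k]^n : |w(A)|\geq r\text{ for all }(A,r)\in\rho\}.
\end{align*}
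Let $J_\rho\subseteq\ZZ[\xx_n]$ be generated by $x_1^k,\dots,x_n^k$ and, for each $(A,r)\in\rho$, the polynomials
\begin{equation}
\label{schur-generators}
s_\nu(\xx_A)\quad\text{for }(b^a)\subseteq\nu\subseteq(b^{|A|}),\qquad\text{where }a=|A|-r+1\text{ and }b=k-r+1.
\end{equation}
Set $S_\rho:=\ZZ[\xx_n]/J_\rho$ and $R_\rho:=\QQ\otimes S_\rho$.
\end{defn}

We prove that $H^\bullet(X_\rho)=S_\rho$ whenever the sets in $\rho$ form a totally balanced family, such as the family of all intervals in $[n]$. No other family has this property for all choices of bounds (Corollary~\ref{balanced-classification}).

Related spaces have appeared elsewhere. Nian, Tsujie, Uchiumi, and Yoshinaga \cite{NTUY} counted configurations with independent cliques over finite fields, and proved that an associated hyperplane arrangement is free exactly for chordal graphs; see \cite{N} for simplicial complexes. Zhu \cite{Z} computed the rational Chow ring of $X_\rho$ for $\rho=\{([n]-\{i\},k) : i\in[n]\}$. The generators \eqref{schur-generators} go back to Pragacz's work on degeneracy loci \cite{P}.

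In {\bf Section~\ref{Codes}} we define a class of rank systems containing both the chordal and the totally balanced ones, and extend the coinversion code of \cite{RW} to it. In {\bf Section~\ref{Bases}} we pave $X_\rho$ for these systems, and read off from the paving both the cohomology and the standard monomial basis. In {\bf Section~\ref{Chordal}} we prove the converse statements. The key step there uses Briggs's solution \cite{B} of Vasconcelos' conjecture on conormal modules.

\section{Coinversion codes and quotient rings}
\label{Codes}

We first check that Definition~\ref{system-definition} extends the two before it. Given $\Delta$, let $\rho$ consist of $([n],k)$ and the pairs $(F,|F|)$ for nonempty faces $F$. Clearly $X_\rho=X_{\Delta,k}$ and $\WWW_\rho=\WWW_{\Delta,k}$. The generators \eqref{schur-generators} for $([n],k)$ are $e_{n-k+1}(\xx_n),\dots,e_n(\xx_n)$. Those for $(F,|F|)$ include $h_{k-|F|+1}(\xx_F)$, and by the Jacobi--Trudi formula they lie in the ideal generated by the $h_d(\xx_F)$ with $d>k-|F|$. Induction on $d$ using
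\begin{equation}
\label{h-identity}
h_d(\xx_F)=x_i\,h_{d-1}(\xx_F)+h_d(\xx_{F-\{i\}})\qquad(i\in F)
\end{equation}
places these $h_d(\xx_F)$ in the ideal generated by the $h_{k-|F'|+1}(\xx_{F'})$ for $\varnothing\neq F'\subseteq F$. Hence $J_\rho=J_{\Delta,k}$. The same identity shows that in the $r$-Stirling case $J_{\Delta,k}$ is the ideal of \cite{RW}, and is generated by
\begin{equation}
\label{r-generators}
h_{k-r+1}(\xx_r),\dots,h_k(\xx_r),\qquad x_{r+1}^k,\dots,x_n^k,\qquad e_{n-k+1}(\xx_n),\dots,e_n(\xx_n).
\end{equation}

\begin{defn}
\label{nested-definition}
Let $G$ be a graph on $[n]$ and let $\FFF$ be a family of subsets of $[n]$. Write $N_i$ for the set of neighbors of $i$ which are smaller than $i$. Suppose that for every $i$ the set $N_i$ is a clique, and that
\[
\BBB_i:=\{N_i\}\cup\{A\cap[i-1] : i\in A\in\FFF\}
\]
is a chain under inclusion. A rank system is {\em nested} with respect to $(G,\FFF)$ if it consists of the pairs $(F,|F|)$ for all nonempty cliques $F$ of $G$, together with any collection of pairs $(A,r)$ with $A\in\FFF$.
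\end{defn}

There are two main examples. First, a graph is chordal if and only if its vertices can be numbered so that every $N_i$ is a clique \cite{FG}; such a numbering is a {\em perfect elimination ordering}. Taking $\FFF=\{[n]\}$, we see that the rank system of a chordal complex is nested after relabeling.

Second, a family $\FFF$ is {\em totally balanced} if there do not exist $m\geq3$, distinct $v_1,\dots,v_m\in[n]$, and $A_1,\dots,A_m\in\FFF$ with
\begin{equation}
\label{special-cycle}
A_j\cap\{v_1,\dots,v_m\}=\{v_j,v_{j+1}\}\qquad\text{(indices modulo $m$)}.
\end{equation}
A totally balanced family has a vertex such that the members containing it form a chain \cite{BK,AF}. Label this vertex $n$, delete it from all members, and repeat. The result satisfies Definition~\ref{nested-definition} with $G$ edgeless. The pairs $(\{i\},1)$ have no effect on $X_\rho$, $\WWW_\rho$, or $J_\rho$. So we may regard any rank system whose sets lie in a totally balanced family as nested, after relabeling.

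Fix $(G,\FFF)$ as in Definition~\ref{nested-definition} and a word $w\in[k]^n$. Given $i$, let $B_1\supseteq\dots\supseteq B_p$ be the members of $\BBB_i$. List the letters of $[k]-w(B_1)$ in decreasing order, followed by the letters of
\[
w(B_1)-w(B_2),\quad\dots,\quad w(B_{p-1})-w(B_p),\quad w(B_p),
\]
each group in increasing order. Let $c_i$ be the number of letters which precede $w_i$ in this list. The {\em coinversion code} of $w$ is $\code(w):=(c_1,\dots,c_n)$. For $r$-Stirling partitions this is the code of \cite{RW}.

\begin{proposition}
\label{code-proposition}
The map $\code:[k]^n\to\{0,\dots,k-1\}^n$ is a bijection, and for $B\in\BBB_i$ we have
\begin{equation}
\label{code-property}
w_i\in w(B)\quad\Longleftrightarrow\quad c_i\geq k-|w(B)|.
\end{equation}
Suppose that $\Delta$ is the clique complex of $G$ and $\FFF=\{[n]\}$, and put $d_i:=|N_i|$. Set $m_0:=0$, and set $m_i:=m_{i-1}+1$ if $c_i<k-m_{i-1}$ and $m_i:=m_{i-1}$ otherwise. Then $w\in\WWW_{\Delta,k}$ if and only if $m_n=k$ and $c_i<k-d_i$ for all $i$.
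\end{proposition}

\begin{proof}
The $i$th list depends only on $w_1,\dots,w_{i-1}$, so $w$ can be recovered from its code one letter at a time. Each $w(B)$ is a final segment of the list, which gives \eqref{code-property}. Taking $B=[i-1]$ shows that $m_i=|w([i])|$. If $w_1\dots w_{i-1}$ is a proper coloring then $|w(N_i)|=d_i$, so $w_1\dots w_i$ is proper exactly when $c_i<k-d_i$.
\end{proof}

\begin{example}
Let $\Delta$ be the path with edges $12,23,34$ and let $k=3$. The codes of the $18$ words in $\WWW_{\Delta,3}$ are the sequences with $c_1\leq2$, $c_2\leq1$, and $c_3+c_4\leq1$. The words $3212$, $3213$, and $3231$ have codes $(0,0,0,0)$, $(0,0,0,1)$, and $(0,0,1,0)$.
\end{example}

The next lemma applies to all rank systems. It uses the point-locus method of Garsia and Procesi \cite{GP}, as do \cite{HRS,RW,R}. Let $\mathrm{Aut}(\rho)$ be the group of permutations of $[n]$ which preserve $\rho$.

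\begin{lemma}
\label{lower-bound}
For any rank system $\rho$ there is a surjection $R_\rho\twoheadrightarrow\QQ[\WWW_\rho]$ of ungraded $\mathrm{Aut}(\rho)$-modules.
\end{lemma}

\begin{proof}
Choose distinct $\alpha_1,\dots,\alpha_k\in\QQ$ and let $Y:=\{(\alpha_{w_1},\dots,\alpha_{w_n}) : w\in\WWW_\rho\}$. Let $\TT(Y)$ be the ideal generated by the top-degree components of the polynomials vanishing on $Y$. Then $\QQ[\xx_n]/\TT(Y)\cong\QQ[Y]$ as $\mathrm{Aut}(\rho)$-modules, so it suffices to show that $J_\rho\subseteq\TT(Y)$.

The polynomial $\prod_j(x_i-\alpha_j)$ vanishes on $Y$, so $x_i^k\in\TT(Y)$. Now let $(A,r)\in\rho$, take $a,b,\nu$ as in \eqref{schur-generators}, and define polynomials $g_d$ by
\[
\sum_d g_d\,t^d=\frac{\prod_{j=1}^k(1-\alpha_jt)}{\prod_{i\in A}(1-x_it)}.
\]
The determinant of the $|A|\times|A|$ matrix $(g_{\nu_i-i+j})$ has top-degree component $s_\nu(\xx_A)$. At a point of $Y$ we may cancel $r$ factors from the fraction. This leaves a numerator of degree at most $b-1$ and a denominator $\sum_{s=0}^{a-1}\beta_st^s$ with $\beta_0=1$. Thus $\sum_s\beta_sg_{d-s}=0$ for $d\geq b$.

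Working from the right, replace each column $j\geq a$ by $\sum_s\beta_s\cdot(\text{column }j-s)$. Since $\nu_i-i+j\geq b$ for $i\leq a\leq j$, the first $a$ rows are now supported in the first $a-1$ columns. So the determinant vanishes on $Y$, and $s_\nu(\xx_A)\in\TT(Y)$.
\end{proof}

\section{Line configurations and standard bases}
\label{Bases}

Cohomology has integer coefficients unless we indicate otherwise. We use the presentation $H^\bullet(\bP_n)=\ZZ[\xx_n]/\langle x_1^k,\dots,x_n^k\rangle$, where $x_i=c_1(\ell_i^*)$. Every $X_\rho$ is open in $\bP_n$, and it is nonempty because it contains the configurations in general position. Its complement is the union of the closed sets $Z_{A,r}:=\{\dim\ell_A<r\}$ for $(A,r)\in\rho$. The set $Z_{A,r}$ is the image of
\[
\widetilde Z_{A,r}:=\{(\ell_1,\dots,\ell_n;V)\in\bP_n\times\mathrm{Gr}(r-1,k) : \ell_A\subseteq V\}.
\]
This is a fiber product of projective bundles over the Grassmannian, so it is smooth and projective. The following computation is a case of Pragacz's theory \cite{P}; we include the short proof.

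\begin{lemma}
\label{gysin}
The image of the pushforward $H^\bullet(\widetilde Z_{A,r})\to H^\bullet(\bP_n)$ is the ideal generated by the polynomials \eqref{schur-generators}.
\end{lemma}

\begin{proof}
Let $\mathcal Q=\CC^k/V$ be the quotient bundle, with Chern roots $y_1,\dots,y_b$. The variety $\widetilde Z_{A,r}$ is the transverse zero locus of a section of $\bigoplus_{i\in A}\ell_i^*\otimes\mathcal Q$. By the dual Cauchy identity \cite[I.4, Ex.~5]{M}, its class is
\[
\prod_{i\in A}\prod_{j=1}^b(x_i+y_j)=\sum_{\nu\subseteq(b^{|A|})}s_\nu(\xx_A)\,s_{\tilde\nu}(y_1,\dots,y_b),
\]
where $\tilde\nu$ is the conjugate of the complement of $\nu$ in $(b^{|A|})$. The class $s_{\tilde\nu}(y)$ vanishes unless $\tilde\nu_1\leq r-1$, that is, unless $\nu\supseteq(b^a)$. The surviving classes $s_{\tilde\nu}(y)$ form the Schubert basis of $H^\bullet(\mathrm{Gr}(r-1,k))$.

The ring $H^\bullet(\widetilde Z_{A,r})$ is generated by the $x_i$ and by classes from the Grassmannian. So the image is the ideal generated by the pushforwards of the basis Poincar\'e dual to the Schubert basis. These pushforwards are the polynomials \eqref{schur-generators}.
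\end{proof}

Classes supported on $Z_{A,r}$ restrict to zero on $X_\rho$, so there is a natural map $S_\rho\to H^\bullet(X_\rho)$. We write $H^\bullet(X_\rho)=S_\rho$ when it is an isomorphism. Call a variety {\em even} if its rational cohomology vanishes in odd degrees.

\begin{proposition}
\label{criterion}
For any rank system $\rho$, the map $R_\rho\to H^\bullet(X_\rho;\QQ)$ is injective. It is bijective if and only if $X_\rho$ is even, and in that case $\dim R_\rho=|\WWW_\rho|$.
\end{proposition}

\begin{proof}
Let $\widetilde Z\to Y$ be a morphism of smooth projective varieties with image $Z$, where $\widetilde Z$ may be disconnected. By a theorem of Deligne \cite[8.2.7, 8.2.8]{D}, the sequence
\[
H^\bullet(\widetilde Z;\QQ)\to H^\bullet(Y;\QQ)\to H^\bullet(Y-Z;\QQ)
\]
is exact. Applying this to $\bigsqcup_{(A,r)\in\rho}\widetilde Z_{A,r}\to\bP_n$ and using Lemma~\ref{gysin} gives injectivity.

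The points of $X_\rho$ fixed by the diagonal torus of $GL_k$ are the tuples of coordinate lines indexed by $\WWW_\rho$. Hence $X_\rho$ has Euler characteristic $|\WWW_\rho|$. With Lemma~\ref{lower-bound} we obtain
\[
|\WWW_\rho|\leq\dim R_\rho\leq\dim H^{\mathrm{even}}(X_\rho;\QQ)=|\WWW_\rho|+\dim H^{\mathrm{odd}}(X_\rho;\QQ).
\]
If $X_\rho$ is even, equality holds throughout. Conversely, the image of $R_\rho$ lies in even degrees.
\end{proof}

An {\em affine paving} of a variety is a filtration by closed subvarieties whose successive differences, the {\em cells}, are affine spaces. The compactly supported cohomology of a paved variety is free, with one generator of degree $2d$ for each cell of dimension $d$. If the variety is smooth, the classes of the cell closures form a $\ZZ$-basis of its cohomology.

As in \cite{PR,RW}, we pave all of $\bP_n$ so that $X_\rho$ is a union of cells. In place of their pattern matrices, we add one line at a time.

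\begin{proposition}
\label{paving}
Let $\rho$ be nested. There is an affine paving $\{C_w : w\in[k]^n\}$ of $\bP_n$ such that $C_w\subseteq X_\rho$ for $w\in\WWW_\rho$ and $C_w\cap X_\rho=\varnothing$ otherwise. If $\code(w)=(c_1,\dots,c_n)$, then $C_w$ has codimension $c_1+\dots+c_n$.
\end{proposition}

\begin{proof}
Call $u\in[k]^i$ {\em proper} if it properly colors the restriction of $G$ to $[i]$. By induction on $i$, starting from the point $\bP_0$, we construct a paving $\{C_u : u\in[k]^i\}$ of $\bP_i$ with two properties.
\begin{enumerate}
\item If $u$ is proper, then $\dim\ell_B=|u(B)|$ on $C_u$ whenever $B\subseteq[i]$ is a clique or $B=A\cap[i]$ with $A\in\FFF$.
\item If $u$ is not proper, there is a clique whose lines are dependent at every point of $C_u$.
\end{enumerate}
For $i=n$ these properties give the assertion about $X_\rho$.

Let $u'\in[k]^{i-1}$. If $u'$ is proper, then by (1) the spaces $\ell_B$ for $B\in\BBB_i$ form a chain of subbundles of the trivial bundle $C_{u'}\times\CC^k$. On an affine space, exact sequences of vector bundles split, and vector bundles are trivial by the Quillen--Suslin theorem. So there is an algebraic frame $v_0,\dots,v_{k-1}$ over $C_{u'}$ such that each $\ell_B$ is spanned by the last $|u'(B)|$ of its vectors. If $u'$ is not proper, choose any frame.

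For $u=u'u_i$ with last code entry $c_i$, define $C_u$ to be the set of $(\ell_1,\dots,\ell_i)$ lying over $C_{u'}$ such that
\begin{equation}
\label{cell}
\ell_i\text{ is spanned by a vector in }v_{c_i}+\mathrm{span}(v_{c_i+1},\dots,v_{k-1}).
\end{equation}
Then $C_u\cong C_{u'}\times\CC^{k-1-c_i}$, which gives the codimension formula. Listing the cells in decreasing lexicographic order of their codes makes every initial union closed, so they pave $\bP_i$.

If $u'$ is not proper, (2) is inherited from $u'$. Suppose that $u'$ is proper. For $B\in\BBB_i$, comparing \eqref{cell} with \eqref{code-property} shows that at every point of $C_u$
\[
\ell_i\subseteq\ell_B\quad\Longleftrightarrow\quad c_i\geq k-|u'(B)|\quad\Longleftrightarrow\quad u_i\in u'(B).
\]
This proves (1) for the sets $A\cap[i]$. Taking $B=N_i$, it also shows that the lines of the clique $N_i\cup\{i\}$ are independent if $u$ is proper and dependent if not. Every clique with largest element $i$ lies in $N_i\cup\{i\}$, so (1) and (2) follow.
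\end{proof}

The order $\neglex$ compares monomials by the exponent of $x_n$, then by that of $x_{n-1}$, and so on. The {\em standard basis} of $R_\rho$ consists of the monomials which are not the leading monomial of any element of $\QQ\otimes J_\rho$. Write $\xx^{c}:=x_1^{c_1}\cdots x_n^{c_n}$.

\begin{lemma}
\label{leading}
In $H^\bullet(\bP_n)$, the class $[\overline{C_w}]$ equals $\xx^{\code(w)}$ plus an integer combination of monomials which are smaller in $\neglex$.
\end{lemma}

\begin{proof}
Let $\pi:\bP_n\to\bP_{n-1}$ forget $\ell_n$, and let $w'=w_1\dots w_{n-1}$. Write $[\overline{C_w}]=\sum_{j<k}f_jx_n^j$ with $f_j\in H^\bullet(\bP_{n-1})$. Then $f_j=\pi_*(x_n^{k-1-j}\,[\overline{C_w}])$. This is the image of a homology class of $\overline{C_{w'}}$ of complex dimension $\dim C_{w'}+j-c_n$, so $f_j=0$ for $j>c_n$. By \eqref{cell}, the fibers of $\overline{C_w}$ over $C_{w'}$ are linear spaces of dimension $k-1-c_n$. Hence $f_{c_n}=[\overline{C_{w'}}]$, and the lemma follows by induction on $n$.
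\end{proof}

\begin{theorem}
\label{presentation}
Let $\rho$ be a nested rank system.
\begin{enumerate}
\item The cells $\{C_w : w\in\WWW_\rho\}$ form an affine paving of $X_\rho$, and $H^\bullet(X_\rho)=S_\rho$.
\item The set $\MMM_\rho:=\{\xx^{\code(w)} : w\in\WWW_\rho\}$ is a $\ZZ$-basis of $S_\rho$, and it is the standard basis of $R_\rho$ with respect to $\neglex$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Intersecting the filtration of Proposition~\ref{paving} with $X_\rho$ gives the paving. Restriction to $X_\rho$ sends the classes $[\overline{C_w}]$ with $w\in\WWW_\rho$ to a basis of $H^\bullet(X_\rho)$, and it sends the others to zero. So $H^\bullet(\bP_n)\to H^\bullet(X_\rho)$ is onto, and its kernel is spanned by the $[\overline{C_w}]$ with $w\notin\WWW_\rho$. We must show that these classes lie in the image of $J_\rho$.

If $w\notin\WWW_\rho$, the irreducible variety $\overline{C_w}$ lies in $Z_{A,r}$ for some $(A,r)\in\rho$. Over the function field of $\overline{C_w}$, the space $\ell_A$ has dimension less than $r$, so it is contained in a subspace of dimension $r-1$ defined over that field. This gives a subvariety of $\widetilde Z_{A,r}$ which maps birationally onto $\overline{C_w}$. Its class pushes forward to $[\overline{C_w}]$, and Lemma~\ref{gysin} applies.

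2. A monomial outside $\MMM_\rho$ is either divisible by some $x_i^k$ or equal to $\xx^{\code(w)}$ for some $w\notin\WWW_\rho$. By Lemma~\ref{leading} and Item 1, in both cases it is the leading term, with coefficient $1$, of an element of $J_\rho$. Thus $\MMM_\rho$ spans $S_\rho$ over $\ZZ$ and contains the standard basis. Since $S_\rho$ is free of rank $|\WWW_\rho|=|\MMM_\rho|$, both assertions follow.
\end{proof}

For chordal complexes, the basis gives a formula for the Hilbert series. Let $[j]_q:=1+q+\dots+q^{j-1}$ for $j>0$ and $[j]_q:=0$ for $j\leq0$, and let $[k]!_q:=[1]_q\cdots[k]_q$.

\begin{corollary}
\label{hilbert}
Let $\Delta$ be chordal, with its vertices in a perfect elimination ordering, and let $d_i=|N_i|$. Then
\begin{equation}
\Hilb(R_{\Delta,k};q)=[k]!_q\sum_{\substack{U\subseteq[n]\\|U|=k}}\ \prod_{i\notin U}q^{k-m_i}\,[m_i-d_i]_q,\qquad\text{where }m_i=|U\cap[i]|.
\end{equation}
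\end{corollary}

\begin{proof}
Group the words of $\WWW_{\Delta,k}$ by the set $U$ of positions at which a new letter appears, and apply Proposition~\ref{code-proposition}. At the $j$th position of $U$ the code entry ranges over $0,\dots,k-j$. At a position $i\notin U$ it ranges over $k-m_i,\dots,k-d_i-1$.
\end{proof}

Lemma~\ref{lower-bound} and a dimension count give the module structure.

\begin{corollary}
\label{module}
If $\rho$ is nested, then $R_\rho\cong\QQ[\WWW_\rho]$ as ungraded $\mathrm{Aut}(\rho)$-modules.
\end{corollary}

In passing, we confirm the graded decomposition conjectured in \cite[Sec.~2]{RW}, with the degree shift that it requires. The argument is elementary and may be known to experts. Let $R_{n,k}^{(r)}$ be the ring $R_{\Delta,k}$ in the $r$-Stirling case. Let $R_r$ be the coinvariant ring of the symmetric group $S_r$, and let $\varepsilon_r=\sum_{\sigma\in S_r}\mathrm{sign}(\sigma)\,\sigma$.

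\begin{corollary}
As graded $S_r\times S_{n-r}$-modules, $R_{n,k}^{(r)}\cong R_r\otimes\varepsilon_rR_{n,k}$. Here $S_r$ acts on the first factor, $S_{n-r}$ acts on the second, and degrees in the second factor are lowered by $\binom r2$.
\end{corollary}

\begin{proof}
By Chevalley's theorem, $\QQ[\xx_n]\cong R_r\otimes\QQ[\xx_n]^{S_r}$ as graded modules over both $S_r\times S_{n-r}$ and the invariant ring. The generators \eqref{r-generators} are $S_r$-invariant. Hence $R_{n,k}^{(r)}\cong R_r\otimes R'$ for a graded $S_{n-r}$-module $R'$. As $\varepsilon_rR_r$ is one-dimensional and lies in degree $\binom r2$, the module $\varepsilon_rR_{n,k}^{(r)}$ is $R'$ with degrees raised by $\binom r2$.

It remains to see that the surjection $\varepsilon_rR_{n,k}\to\varepsilon_rR_{n,k}^{(r)}$ is an isomorphism. The two sides have equal dimension by Corollary~\ref{module}, because $\varepsilon_r$ annihilates every word with a repetition among its first $r$ letters.
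\end{proof}

\section{Line configurations and chordal complexes}
\label{Chordal}

We now prove that $X_{\Delta,k}$ can be even only when $\Delta$ is chordal. For a fixed $k$, there is no evident way to pass from $X_{\Delta,k}$ to the variety of an arbitrary induced subcomplex $\Delta|_A$. Torus fixed loci give access to some of these subcomplexes.

\begin{lemma}
\label{heredity}
Let $[n]=A_1\sqcup\dots\sqcup A_m$ and $k=k_1+\dots+k_m$. Suppose that for all $j$ we have $1\leq k_j\leq|A_j|$ and the faces of $\Delta|_{A_j}$ have at most $k_j$ elements. If $X_{\Delta,k}$ is even, then so is every $X_{\Delta|_{A_j},k_j}$.
\end{lemma}

\begin{proof}
Let $T=(\CC^*)^m$ scale the summands of $\CC^k=\bigoplus_j\CC^{k_j}$, and put $X=X_{\Delta,k}$. Since $X$ is even, the Serre spectral sequence shows that $H_T^\bullet(X;\QQ)$ vanishes in odd degrees. By the localization theorem \cite[Ch.~7]{AnF}, the restriction $H_T^\bullet(X;\QQ)\to H^\bullet(X^T;\QQ)\otimes H^\bullet(BT;\QQ)$ becomes an isomorphism after inverting the nonzero elements of $H^2(BT;\QQ)$. So $X^T$ is even.

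The locus where $\ell_i\subseteq\CC^{k_j}$ for all $j$ and all $i\in A_j$ is open and closed in $X^T$. It is the product of the nonempty varieties $X_{\Delta|_{A_j},k_j}$, so the K\"unneth formula finishes the proof.
\end{proof}

Cycles can be handled directly, by a deletion--contraction sequence of the kind used in \cite{EH}.

\begin{lemma}
\label{cycles}
If $3\leq k<n$ and $\Delta$ is a cycle on $n$ vertices, then $X_{\Delta,k}$ is not even.
\end{lemma}

\begin{proof}
For $m\geq k$, let $P_m$ and $O_m$ be the varieties of spanning configurations in $\CC^k$ attached to the path and the cycle on $1,2,\dots,m$, viewed as one-dimensional complexes. Then $O_k=P_k$. For $m>k$, the variety $O_m$ is open in $P_m$, with complement $\{\ell_m=\ell_1\}\cong O_{m-1}$.

The path is chordal, so $P_m$ is paved by cells of dimension $\sum_i(k-1-c_i)$. By Proposition~\ref{code-proposition}, the position of the $j$th new letter contributes at least $j-1$ to this sum, and every other position contributes at least $1$. Hence
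\begin{equation}
\label{path-vanishing}
H_c^d(P_m;\QQ)=0\qquad\text{for }d<k(k-1)+2(m-k).
\end{equation}
Put $\delta_m:=k(k-1)+m-k$. The variety $P_k$ has a cell of dimension $\binom k2$, so $H_c^{\delta_k}(O_k;\QQ)\neq0$. For $m>k$ there is an exact sequence with rational coefficients
\[
H_c^{\delta_{m-1}}(P_m)\to H_c^{\delta_{m-1}}(O_{m-1})\to H_c^{\delta_m}(O_m)\to H_c^{\delta_m}(P_m),
\]
whose outer terms vanish by \eqref{path-vanishing}. Therefore $H_c^{\delta_n}(O_n;\QQ)\neq0$, while $H_c^{\delta_n}(P_n;\QQ)=0$.

By Poincar\'e duality, $O_n$ has rational cohomology in a degree where $P_n$ has none. The map $H^\bullet(\bP_n;\QQ)\to H^\bullet(O_n;\QQ)$ factors through $H^\bullet(P_n;\QQ)$, so it is not onto. By Proposition~\ref{criterion}, $O_n$ is not even.
\end{proof}

The harder case is that of a complex with a face of size $k$. For this we use a module whose freeness detects chordality. Let $\Lambda:=\QQ[\xx_n]$, let $z$ be a new variable, and define
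\begin{equation}
\mu_F:=\prod_{i\in F}\frac1{z-x_i},\qquad M_\Delta:=\sum_{\varnothing\neq F\in\Delta}\Lambda\cdot\mu_F\ \subseteq\ \QQ(\xx_n,z).
\end{equation}
This is a finitely generated graded $\Lambda$-module. The first two parts of the next lemma translate known facts on Stanley--Reisner rings; Item 2 is a form of Fr\"oberg's theorem \cite{F}.

\begin{lemma}
\label{module-lemma}
The module $M_\Delta$ has rank $n$ and the following properties.
\begin{enumerate}
\item Its projective dimension is the least $d\geq0$ such that $\widetilde H_i(\Delta|_A;\QQ)=0$ for all $i>d$ and all $A\subseteq[n]$.
\item It is free if and only if $\Delta$ is chordal.
\item Let $\qq\subset\Lambda$ be a prime, and let $A_1,\dots,A_m$ be the classes of the equivalence relation $x_i-x_{i'}\in\qq$ on $[n]$. If every $\Delta|_{A_j}$ is chordal, then $(M_\Delta)_\qq$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
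1. Let $\widehat M:=\sum_{F\in\Delta}\Lambda[z]\,\mu_F$, including the term $\mu_\varnothing=1$. We have $z\mu_F=x_i\mu_F+\mu_{F-\{i\}}$ for $i\in F$, and the elements of $M_\Delta$ vanish at $z=\infty$. So $\widehat M=\Lambda[z]\oplus M_\Delta$ as $\Lambda$-modules. This makes $M_\Delta\cong\widehat M/\Lambda[z]$ a nonzero graded torsion module over $\Lambda[z]$.

Put $y_i=z-x_i$, so that $\Lambda[z]=\QQ[y_1,\dots,y_n,z]$. Multiplication by $y_1\cdots y_n$ identifies $\widehat M$ with the ideal $\langle\prod_{i\notin F}y_i : F\in\Delta\rangle$, which is the Stanley--Reisner ideal of the Alexander dual of $\Delta$. By Terai's theorem, its projective dimension $L$ is the regularity of the Stanley--Reisner ring of $\Delta$. Hochster's formula then gives
\[
L=\max\{i+1 : \widetilde H_i(\Delta|_A;\QQ)\neq0\text{ for some }A\subseteq[n]\};
\]
see \cite[Thm.~5.59, Cor.~5.12]{MS} for these two results. The exact sequence $0\to\Lambda[z]\to\widehat M\to M_\Delta\to0$ gives $\pd_{\Lambda[z]}M_\Delta=\max(L,1)$. The module $M_\Delta$ has the same depth over $\Lambda$ and $\Lambda[z]$, because it is finite over both. By the Auslander--Buchsbaum formula, $\pd_\Lambda M_\Delta=\max(L-1,0)$.

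2. If $\Delta$ is not chordal, some induced subcomplex is a cycle of length at least four or the boundary of a simplex with at least three vertices. Either one has homology in positive degree. If $\Delta$ is chordal, so is every induced subcomplex. Such a complex is built by adding vertices whose links are simplices, possibly empty, and this creates no homology in positive degree. Now apply Item 1.

3. For distinct $i,i'\in F$ we have $(x_i-x_{i'})\,\mu_F=\mu_{F-\{i'\}}-\mu_{F-\{i\}}$. If $i$ and $i'$ lie in different classes, $x_i-x_{i'}$ is a unit in $\Lambda_\qq$. So $(M_\Delta)_\qq$ is generated by the $\mu_F$ for which $F$ lies in a single class. Different classes involve different poles, whence
\[
(M_\Delta)_\qq\cong\bigoplus_j\Lambda_\qq\otimes_{\QQ[\xx_{A_j}]}M_{\Delta|_{A_j}}.
\]
Item 2 now gives Item 3. Taking $\qq=0$ shows that the rank is $n$.
\end{proof}

We use two more results from commutative algebra.
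\begin{itemize}
\item {\em The acyclicity lemma} \cite[Lem.~20.11]{E}. Over a noetherian local ring of depth at least $d$, let $0\to F_d\to\dots\to F_0$ be a complex of finite free modules. If its homology in positive degrees has finite length, then that homology is zero.
\item {\em Briggs's theorem} \cite[Thm.~A]{B}. Let $I$ be a proper ideal of a regular local ring $Q$. If $I/I^2$ has finite projective dimension over $Q/I$, then $I$ is generated by a regular sequence. (The graded case in characteristic zero is due to Avramov and Herzog \cite{AH}.)
\end{itemize}

\begin{theorem}
\label{classification}
Let $1\leq k<n$, and let $\Delta$ be a simplicial complex with vertex set $[n]$ whose faces have at most $k$ elements. The following are equivalent.
\begin{enumerate}
\item The complex $\Delta$ is chordal.
\item The variety $X_{\Delta,k}$ admits an affine paving.
\item We have $H^\bullet(X_{\Delta,k})=S_{\Delta,k}$.
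\item The cohomology $H^\bullet(X_{\Delta,k};\QQ)$ vanishes in odd degrees.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{presentation}, (1) implies (2) and (3), and each of these implies (4). We prove that (4) implies (1) by induction on $k$, for all $n$ at once. If $k=1$, then $\Delta$ has no edges and is chordal. So let $k\geq2$, and assume that $X:=X_{\Delta,k}$ is even.

Suppose first that every face has fewer than $k$ elements. For any vertex $i$, apply Lemma~\ref{heredity} to $[n]=([n]-\{i\})\sqcup\{i\}$ and $k=(k-1)+1$. By induction, $\Delta|_{[n]-\{i\}}$ is chordal. If $\Delta$ were not chordal, it would therefore be the boundary of the simplex on $[n]$ or a cycle of length $n\geq4$. The first has faces of size $n-1\geq k$, contrary to assumption. The second has faces of size $2$, so that $k\geq3$, and it is excluded by Lemma~\ref{cycles}.

From now on suppose that $\Delta$ has a face $F_0$ of size $k$. We show that $M:=M_\Delta$ is free; by Lemma~\ref{module-lemma} this will finish the proof. Put $\WWW:=\WWW_{\Delta,k}$. By Proposition~\ref{criterion} we have $|\WWW|=\dim H^\bullet(X;\QQ)>0$.

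We deform $R_{\Delta,k}$ by letting the parameters $\alpha_j$ of Lemma~\ref{lower-bound} vary, in the spirit of Chou, Matsumura, and Rhoades \cite{CMR}. Let $Q:=\Lambda[t_1,\dots,t_k]$ and $p(z):=\prod_j(z-t_j)$. Define a $\Lambda$-linear map $\varphi:M\to Q$ by sending $f$ to the coefficient of $z^{-1}$ in the expansion of $pf$ at $z=\infty$. Explicitly,
\[
\varphi(\mu_F)=\sum_d(-1)^d\,e_d(t_1,\dots,t_k)\,h_{k-|F|+1-d}(\xx_F).
\]
Let $I\subseteq Q$ be the homogeneous ideal generated by $\varphi(M)$, and let $D:=Q/I$.

A point $(\xx_n,\ttt)$ with coordinates in an extension field of $\QQ$ is a zero of $I$ if and only if
\begin{equation}
\label{divisibility}
\prod_{i\in F}(z-x_i)\ \text{ divides }\ p(z)\qquad\text{for all }F\in\Delta.
\end{equation}
This follows by induction on $|F|$: if $p\,\mu_{F-\{i\}}$ is a polynomial in $z$, then $p\,\mu_F$ is a polynomial plus $\varphi(\mu_F)/(z-x_i)$.

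\medskip
{\bf Claim 1:} {\em The ring $D$ is reduced and Cohen--Macaulay of dimension $k$.}

Let $\rho$ be the rank system of $\Delta$ with the pair $([n],k)$ omitted. Because of $F_0$, we still have $X_\rho=X$ and $\WWW_\rho=\WWW$. By the start of Section~\ref{Codes}, $D/\langle t_1,\dots,t_k\rangle=R_\rho$, and this has dimension $|\WWW|$ by Proposition~\ref{criterion}. By the graded Nakayama lemma, $D$ is generated by $|\WWW|$ elements as a $\QQ[\ttt]$-module.

Over the field $K=\QQ(\ttt)$, the $|\WWW|$ distinct points $(t_{w_1},\dots,t_{w_n})$ for $w\in\WWW$ satisfy \eqref{divisibility}. So $K\otimes_{\QQ[\ttt]}D$ surjects onto $K^{\WWW}$. It follows that $D$ is free of rank $|\WWW|$ over $\QQ[\ttt]$ and embeds in $K^{\WWW}$. This proves Claim 1.

\medskip
{\bf Claim 2:} {\em We have $\pd_\Lambda M\leq k-2$.}

The complex $\Delta$ has dimension $k-1$. By Lemma~\ref{module-lemma} it suffices to show that it carries no nonzero $(k-1)$-cycle. Fix a coloring $w\in\WWW$ and orient each $k$-element face by increasing color. Let $\sum_F\gamma_F\,F$ be a cycle with integer coefficients.

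A $(k-1)$-element face $F'$ misses exactly one color, so it appears with the same sign in the boundary of every $k$-element face containing it. Thus $\sum_{F\supset F'}\gamma_F=0$. Given a vertex $i$, choose a color $j\neq w_i$, and sum this relation over the faces $F'$ which contain $i$ and miss $j$. The result is $\sum_{F\ni i}\gamma_F=0$.

Choose a vector $v_i$ spanning each line $\ell_i$, and consider
\[
g:=\prod_F\det(v_i : i\in F)^{\gamma_F}.
\]
This expression has degree zero in each $v_i$, so it is a nowhere vanishing regular function on $X$. The determinants are distinct irreducible polynomials. If some $\gamma_F\neq0$, then $dg/g$ has a nonzero period on a small loop around the corresponding divisor, and so $H^1(X;\QQ)\neq0$. Since $X$ is even, this proves Claim 2.

\medskip
Let $\pp\subset D$ be generated by all differences $x_i-t_j$. The line on which all coordinates agree satisfies \eqref{divisibility}, so $D/\pp$ is a polynomial ring in one variable. By Claim 1, the local ring $D_\pp$ is Cohen--Macaulay of dimension $k-1$.

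\medskip
{\bf Claim 3:} {\em For every prime $\qq\subsetneq\pp$ of $D$, the module $M$ is free at the contraction of $\qq$ to $\Lambda$.}

Work in the residue field of $\qq$, where \eqref{divisibility} holds. Each $x_i$ equals some $t_j$, and since $\qq\neq\pp$, the $t_j$ are not all equal. Let $\beta_1,\dots,\beta_m$ be their distinct values, with multiplicities $k_1,\dots,k_m<k$, and let $A_j:=\{i : x_i=\beta_j\}$.

By \eqref{divisibility}, every face $F$ satisfies $|F\cap A_j|\leq k_j$ for all $j$, and equality must hold for $F=F_0$. So Lemma~\ref{heredity} applies, and each $X_{\Delta|_{A_j},k_j}$ is even. If $|A_j|>k_j$, then $\Delta|_{A_j}$ is chordal by induction. If $|A_j|=k_j$, then $A_j\subseteq F_0$ and $\Delta|_{A_j}$ is a simplex. Claim 3 now follows from Lemma~\ref{module-lemma}(3).

\medskip
{\bf Claim 4:} {\em The module $E:=M\otimes_\Lambda D_\pp$ has finite projective dimension over $D_\pp$ and is isomorphic to $(I/I^2)_\pp$.}

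By Claim 2, $M$ has a finite free resolution of length at most $k-2$. Tensor it with $D_\pp$. By Claim 3, the resulting complex has homology of finite length in positive degrees. As $D_\pp$ has depth $k-1$, the acyclicity lemma shows that the complex resolves $E$. Thus $\pd E\leq k-2$, and $E$ has positive depth by the Auslander--Buchsbaum formula.

In particular, the maximal ideal is not associated to $E$. At all other primes $E$ is free, and $D_\pp$ has no embedded primes. So every associated prime of $E$ is a minimal prime of $D_\pp$.

The map $\varphi$ induces a surjection $E\to(I/I^2)_\pp$. Let $\qq$ be a minimal prime of $D_\pp$. By Claim 1 the ring $D_\qq$ is a field, and $I$ localizes to the maximal ideal of a regular local ring of dimension $n$. Since $M$ has rank $n$, both $E_\qq$ and $(I/I^2)_\qq$ are $n$-dimensional vector spaces. So the surjection is an isomorphism at $\qq$. Its kernel therefore has no associated primes and is zero. This proves Claim 4.

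\medskip
By Claim 4 and Briggs's theorem, $I$ is generated by a regular sequence locally at $\pp$. Hence $E\cong(I/I^2)_\pp$ is free of rank $n$. By Nakayama's lemma, $M$ is generated by $n$ elements locally at the contraction of $\pp$ to $\Lambda$, which is the generic point of the line $x_1=\dots=x_n$. Having rank $n$, it is free there.

The locus where $M$ is not free is closed. It is stable under scaling, because $M$ is graded. It is also stable under the translations $x_i\mapsto x_i+s$, because together with $z\mapsto z+s$ they fix every $\mu_F$. If this locus were nonempty, it would contain the origin and hence the whole line $x_1=\dots=x_n$. So the graded module $M$ is projective, and therefore free.
\end{proof}

The theorem also determines the families of sets on which arbitrary bounds may be imposed.

\begin{corollary}
\label{balanced-classification}
Let $\FFF$ be a family of subsets of $[n]$. The following are equivalent.
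\begin{enumerate}
\item The family $\FFF$ is totally balanced.
\item For every $k$ and every rank system $\rho$ whose sets lie in $\FFF\cup\{[n]\}$, we have $H^\bullet(X_\rho)=S_\rho$.
\end{enumerate}
\end{corollary}

\begin{proof}
The set $[n]$ cannot occur in \eqref{special-cycle}. So if $\FFF$ is totally balanced, then so is $\FFF\cup\{[n]\}$, and Theorem~\ref{presentation} gives (2).

Conversely, suppose that $v_1,\dots,v_m$ and $A_1,\dots,A_m\in\FFF$ satisfy \eqref{special-cycle}. Take $k=n-1$, and let $\rho$ consist of $([n],k)$ and the pairs $(A_j,|A_j|)$. Then $X_\rho=X_{\Delta,k}$, where $\Delta$ is generated by the $A_j$ and the singletons. The restriction of $\Delta$ to $\{v_1,\dots,v_m\}$ is a one-dimensional cycle, so $\Delta$ is not chordal. By Theorem~\ref{classification}, $X_\rho$ is not even, and (2) fails.
\end{proof}

We have not classified the individual rank systems $\rho$ with $H^\bullet(X_\rho)=S_\rho$ when intermediate bounds are allowed, and the nested systems do not exhaust them. For example, take $n=4$ and require each of $\{1,2,3\}$, $\{1,2,4\}$, $\{1,3,4\}$ to span dimension at least $2$. This system is not nested in any labeling. However, $X_\rho$ is a union of cells of the paving attached to the edgeless graph and $\FFF=\{\{1,2\},\{1,3\},\{1,4\}\}$, so the proof of Theorem~\ref{presentation}(1) applies. By Proposition~\ref{criterion}, the remaining problem over $\QQ$ is to decide which varieties $X_\rho$ are even.

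\end{document}
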